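\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Short Proofs of Two Theorems on Quadratic Elements, with Applications to Oliver's $p$-Group Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an odd prime. Duan and An recently proved that certain
iterated commutators of a quadratic element in a finite $p$-group are
again quadratic, and deduced the Weakly Closed Conjecture for groups of
class at most $p+2$. We give short, self-contained proofs of both
theorems. The first follows from the Leibniz rule, and the second from
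the first by means of a single commutator map. The argument also allows
the class bound to be replaced by the weaker assumption that
$\gamma_{(p+3)/2}(G)\cap\Omega_1(G)$ is abelian. Hence such groups $G$
satisfy the Quadratic Conjecture, and Oliver's $p$-group conjecture holds
for every $S$ with $S/\mathfrak X(S)\cong G$.
\end{abstract}

\section{Introduction}

Quadratic elements of $p$-groups were studied by Glauberman
\cite{Glauberman}, and have since become a principal tool in work on
Oliver's $p$-group conjecture.

In what follows $p$ is an odd prime, groups are finite, and modules are
right modules of finite dimension over $\mathbb F_p$. We write
\[
x^y=y^{-1}xy,\qquad [x,y]=x^{-1}x^y,
\]
and for subgroups we set $[A,B;0]=A$ and $[A,B;k+1]=[[A,B;k],B]$. The
terms of the upper and lower central series of $G$ are $Z_i(G)$ and
$\gamma_i(G)$, with $Z_0(G)=1$ and $\gamma_1(G)=G$. The normal closure of
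$E\leq G$ is $E^G$, and $\Omega_1(G)$ is the subgroup generated by the
elements of order $p$.

Given a faithful module $V$ for a $p$-group $G$, an element $g\neq1$ is
\emph{quadratic} if $V(g-1)^2=0$. Such an element has order $p$, because
$g^p-1=(g-1)^p$. An elementary abelian subgroup $E\neq1$ is
\emph{quadratic} if $[V,E,E]=0$, that is, if $V(e-1)(f-1)=0$ for all
$e,f\in E$. The basic method for producing new quadratic elements is due
to Green, H\'ethelyi and Lilienthal.

\begin{prop}[{\cite[Lemma~4.1]{GHL}}]\label{prop:GHL}
Let $V$ be a faithful module for a $p$-group $G$, and let $a,b\in G$ with
$a$ quadratic. If $[a,b]$ is nontrivial and commutes with $a$ and $b$,
then $[a,b]$ is quadratic.
\end{prop}

Duan and An extended this to longer commutators. Our first aim is to give
a short proof of their result, which reduces to
Proposition~\ref{prop:GHL} when $r=2$ and $L=\langle a,[a,b]\rangle$.

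\begin{thm}[{\cite[Theorem~1.2]{DA}}]\label{thm:long}
Let $V$ be a faithful module for a $p$-group $G$, let $L\leq G$ be
abelian, and let $b\in N_G(L)$. Given a quadratic element $a\in L$, put
\[
a_0=a,\qquad a_i=[a_{i-1},b]\quad(i\geq1).
\]
If $a_{r-1}\neq1$ and $a_r=1$, where $2\leq r\leq(p+1)/2$, then $a_{r-1}$
is quadratic.
\end{thm}

As in \cite{GHM2}, we call an abelian subgroup $E\leq G$ \emph{weakly
closed} if $[E,E^g]=1$ implies $E^g=E$ for all $g\in G$. The Weakly
Closed Conjecture \cite[Conjecture~4.6]{GHM2} predicts a quadratic
element in $\Omega_1(Z(G))$ whenever $G$ has a weakly closed quadratic
subgroup. Some restriction on $G$ is necessary, by a counterexample of
Green and Lynd \cite{GL}. Duan and An proved the conjecture for groups of
class at most $p+2$ \cite[Theorem~1.3]{DA}. Our second aim is to give a
short proof of that theorem, in the following stronger form.

\begin{thm}\label{thm:weak}
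Let $G$ be a $p$-group of nilpotency class at most $p+2$ or, more
generally, a $p$-group such that
\begin{equation}\label{eq:hyp}
\gamma_{(p+3)/2}(G)\cap\Omega_1(G)\ \text{ is abelian.}
\end{equation}
Let $V$ be a faithful $\mathbb F_pG$-module. If some weakly closed
elementary abelian subgroup $1\neq E\leq G$ satisfies $[V,E,E]=0$, then
there is a quadratic element in $\Omega_1(Z(G))$.
\end{thm}

Two standard reductions, recalled in Section~3, then give the following
consequences.

\begin{cor}\label{cor:quadratic}
The Quadratic Conjecture holds for every $p$-group $G$ satisfying
\eqref{eq:hyp}.
\end{cor}

\begin{cor}\label{cor:oliver}
Oliver's $p$-group conjecture holds for every $p$-group $S$ such that
$G=S/\mathfrak X(S)$ satisfies \eqref{eq:hyp}.
\end{cor}

For class at most $p+2$ these are \cite[Corollaries~1.4 and~1.5]{DA}.
Earlier, Green, H\'ethelyi and Mazza had treated groups of class at most
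four, metabelian groups, and groups with $G'\cap\Omega_1(G)$ abelian
\cite{GHM1,GHM2}, and Lynd had obtained Oliver's conjecture for quotients
of class at most $\log_2(p-2)+1$ \cite{Lynd}. Condition \eqref{eq:hyp}
covers all of these cases, and it places no bound on the class.

The proof of Theorem~\ref{thm:long} in \cite{DA} constructs a basis of
conjugates of $a$, linearizes the action by a truncated logarithm and
exponential, and interpolates an operator-valued polynomial. We keep from
it the idea of passing from a product of quadratic elements to a sum.
However, we need this passage only up to a unit, where it is an immediate
factorization. One application of the Leibniz rule then finishes the
proof. The device of isolating a single term in that rule is familiar
from the Kleinecke--Shirokov theorem \cite{Kleinecke}.

To reach class $p+2$, Duan and An prove three successive theorems on the
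upper central series \cite[Theorems~2.5, 2.6 and~3.13]{DA}, and combine
them with three lemmas on normal closures and relative lower central
series \cite[Lemmas~4.1--4.3]{DA}. We replace all six by
Lemma~\ref{lem:meet}, which does not involve $V$. The map $x\mapsto[x,h]$
in its proof is an elementwise counterpart of their Lemmas~4.2 and~4.3,
and the way weak closure enters goes back to \cite[Remark~4.1]{GHM2}. The
new point is to choose $h$ in the centralizer of $[E^G,G;(p+1)/2]$. This
puts the image of the map in $Z_{(p+1)/2}(G)$ at once. The final descent
takes place inside an abelian normal subgroup, as in
\cite[Section~5]{Lynd}.

Section~2 contains the proof of Theorem~\ref{thm:long}. Section~3 states
the two conjectures and the reductions, which are used only for the
corollaries. Theorem~\ref{thm:weak} and the corollaries are proved in
Section~4.

\section{Proof of Theorem \ref{thm:long}}

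We need one fact about elements of square zero.

\begin{lem}\label{lem:unit}
Let $R$ be a commutative $\mathbb F_p$-algebra, let $2\leq k\leq p$, and
let $Y_1,\ldots,Y_k\in R$ satisfy $Y_i^2=0$. Then, for some unit $U$ of
$R$,
\[
(1+Y_1)\cdots(1+Y_k)-1=(Y_1+\cdots+Y_k)\,U.
\]
\end{lem}

\begin{proof}
Let $s_j$ be the $j$th elementary symmetric polynomial in the $Y_i$.
Since $Y_i^2=0$, we have $s_1s_{j-1}=js_j$ and $s_1Y_2\cdots Y_k=s_k$.
The positive integers $j<k$ are invertible in $\mathbb F_p$, so the
left-hand side is
\[
s_1+\cdots+s_k
=s_1\Bigl(1+\sum_{j=2}^{k-1}\frac{s_{j-1}}{j}+Y_2\cdots Y_k\Bigr).
\]
The second factor is $1$ plus a nilpotent element, and hence a unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Identify $G$ with its image in $\operatorname{End}(V)$, and let $R$ be
the commutative subalgebra spanned by $L$. Let $\sigma$ be the
automorphism $Y\mapsto b^{-1}Yb$ of $R$, and put
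\[
\delta=\sigma-\mathrm{id},\qquad X=a-1,\qquad n=r-1.
\]
Thus $X^2=0$, $2n\leq p-1$ and $1\leq n<r\leq p-1$.

For $1\leq j\leq p-1$, write $(t-1)^j=\sum_{i=0}^jc_it^i$ in
$\mathbb Z[t]$. Since $L$ is abelian and $[x,b]=x^{-1}\sigma(x)$ for
$x\in L$, we have
\[
a_j=\prod_{i=0}^j\sigma^i(a)^{c_i}
=\prod_{i=0}^j\bigl(1+c_i\sigma^i(X)\bigr),
\qquad
\delta^j(X)=\sum_{i=0}^jc_i\sigma^i(X).
\]
By Lemma~\ref{lem:unit}, there is a unit $U_j\in R$ with
\begin{equation}\label{eq:unit}
a_j-1=\delta^j(X)\,U_j.
\end{equation}
In particular, $a_r=1$ gives $\delta^{n+1}(X)=0$, so $\sigma$ fixes
$\delta^n(X)$.

Now $\delta$ commutes with $\sigma$ and satisfies
$\delta(YW)=\delta(Y)\sigma(W)+Y\delta(W)$. Applying this rule $2n$ times
to $X\cdot X=0$ gives
\[
0=\sum_{j=0}^{2n}\binom{2n}{j}\,\delta^j(X)\,
\sigma^j\bigl(\delta^{2n-j}(X)\bigr)
=\binom{2n}{n}\,\delta^n(X)^2,
\]
since for $j\neq n$ one of $j$ and $2n-j$ exceeds $n$. As $2n<p$, the
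binomial coefficient is nonzero in $\mathbb F_p$. Hence
$\delta^n(X)^2=0$, and \eqref{eq:unit} yields $(a_n-1)^2=0$. Since
$a_n\neq1$, this element is quadratic.
\end{proof}

\section{The conjectures and their reductions}

For a $p$-group $S$, let $J_e(S)$ be the subgroup generated by the
elementary abelian subgroups of largest order. The Oliver subgroup
$\mathfrak X(S)$ is the largest subgroup that is the last term of a chain
$1=Q_0\leq\cdots\leq Q_n$ of normal subgroups of $S$ with
\[
[\Omega_1(C_S(Q_{i-1})),Q_i;p-1]=1\qquad(1\leq i\leq n).
\]

\begin{conj}[Oliver, {\cite[Conjecture~3.9]{O}}]
Every $p$-group $S$ satisfies $J_e(S)\leq\mathfrak X(S)$.
\end{conj}

A faithful $\mathbb F_pG$-module $V$ is an \emph{$F$-module} if
$|E|\,|C_V(E)|\geq|V|$ for some elementary abelian subgroup
$1\neq E\leq G$.

\begin{conj}[Quadratic Conjecture, {\cite[Conjecture~1.4]{GHM2}}]
For every $F$-module $V$ of a $p$-group $G$, some element of
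$\Omega_1(Z(G))$ is quadratic on $V$.
\end{conj}

The following two results link these conjectures to
Theorem~\ref{thm:weak}.

\begin{thm}[{\cite[Proposition~4.5]{GHM2}}]\label{thm:offender}
If $V$ is an $F$-module for a $p$-group $G$, then $G$ has a weakly closed
elementary abelian subgroup $E\neq1$ with $[V,E,E]=0$.
\end{thm}

\begin{thm}[{\cite[Theorem~1.2]{GHL}}]\label{thm:criterion}
Let $G\neq1$ be a $p$-group. Suppose that on each $F$-module $V$ for $G$,
some $1\neq z\in\Omega_1(Z(G))$ satisfies $V(z-1)^{p-1}=0$. Then
$J_e(S)\leq\mathfrak X(S)$ for every $p$-group $S$ with
$S/\mathfrak X(S)\cong G$.
\end{thm}

\section{A commutator endomorphism}

The next lemma supplies an abelian subgroup to which
Theorem~\ref{thm:long} can be applied with any $b\in G$.

\begin{lem}\label{lem:meet}
Let $E\neq1$ be a weakly closed abelian subgroup of a $p$-group $G$, and
let $m\geq1$. If $[E^G,G;m]$ is abelian, then $G$ has an abelian normal
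subgroup $L\leq Z_m(G)$ with $E\cap L\neq1$.
\end{lem}

\begin{proof}
Put $N=E^G$, $K=[N,G;m]$ and $C=C_G(N)$. If $N$ is abelian, then
$E\unlhd G$ by weak closure, and we take $L=Z(G)$.

Assume that $N$ is nonabelian. Then the inclusion $C\leq C_G(K)$ is
strict. Indeed, equality would give $K\leq C$, because $K$ is abelian,
and then $N\leq C_G(K)=C$. The nontrivial normal subgroup $C_G(K)/C$ of
$G/C$ meets the center, so we may choose
\[
h\in C_G(K)\setminus C\quad\text{with}\quad hC\in Z(G/C).
\]

For $x\in N$ put $\varphi(x)=[x,h]$. This lies in $N\cap C=Z(N)$, so the
identity $[xy,h]=[x,h]^y[y,h]$ shows that $\varphi\colon N\to Z(N)$ is a
homomorphism. For $g\in G$, the elements $gh$ and $hg$ agree modulo $C$
and so act alike on $N$. Therefore
\[
\varphi(x^g)=\varphi(x)^g,\qquad\text{and hence}\qquad
\varphi([x,g])=[\varphi(x),g].
\]
It follows that $L=\varphi(N)$ is an abelian normal subgroup of $G$, and
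that $[L,G;m]=\varphi(K)=1$. Thus $L\leq Z_m(G)$.

We have $\varphi(E)^G=L$, and $L\neq1$ because $h\notin C$, so
$\varphi(E)\neq1$. Finally $E^h\leq EZ(N)$ centralizes $E$, so $E^h=E$ by
weak closure. Hence $\varphi(E)\leq E\cap L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Put $m=(p+1)/2$. If $G$ has class at most $p+2$, then
$[\gamma_{m+1}(G),\gamma_{m+1}(G)]\leq\gamma_{p+3}(G)=1$, so
\eqref{eq:hyp} does hold.

By \eqref{eq:hyp}, the subgroup
$[E^G,G;m]\leq\gamma_{m+1}(G)\cap\Omega_1(G)$ is abelian. Let $L$ be
given by Lemma~\ref{lem:meet}. Since $E\cap L\neq1$, there are quadratic
elements in $L$. Choose a quadratic element $a\in L\cap Z_i(G)$ with $i$
as small as possible.

Suppose that $[a,b]\neq1$ for some $b\in G$, and form the sequence $a_j$
of Theorem~\ref{thm:long}. Since $a_1\neq1$ and $L\leq Z_m(G)$, the least
$r$ with $a_r=1$ satisfies $2\leq r\leq m$. By that theorem, $a_{r-1}$ is
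a quadratic element of $L\cap Z_{i-1}(G)$, contrary to the choice of $i$.
So $a$ is central. It has order $p$, and therefore lies in
$\Omega_1(Z(G))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quadratic}]
Given an $F$-module for $G$, apply Theorem~\ref{thm:weak} to the subgroup
$E$ provided by Theorem~\ref{thm:offender}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:oliver}]
We may assume that $G\neq1$. By Corollary~\ref{cor:quadratic}, on each
$F$-module $V$ for $G$ some $1\neq z\in\Omega_1(Z(G))$ satisfies
$V(z-1)^2=0$. Since $p-1\geq2$, Theorem~\ref{thm:criterion} applies.
\end{proof}

\end{document}
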